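\documentclass[10pt,conference]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Texp}{\mathcal{T}\!\exp}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Fidelity estimation and sample-optimal ZNE with reversed quantum pulses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A quantum pulse can be undone by playing it backwards with the opposite sign, even when its unitary is unknown. Reversed pulses have therefore been used for fidelity estimation and for zero noise extrapolation (ZNE). The original estimators are accurate at most to first order in the noise. Their strongest successors fold the program in $L$ layers, leave a bias of order $L^{-2}$, and have a sampling overhead that grows as a power of the inverse error $1/\eps$.

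In this paper, we remove both limitations by folding only a fraction of each layer. For piecewise analytic pulses under unknown, time-dependent Lindblad noise, the resulting estimator reaches error $\eps$ with $O(\log^2(1/\eps))$ layers and $\eps^{-2-o(1)}$ shots. For stochastic noise with at most $\gamma$ expected faults per run, we determine the optimal number of shots. As $\eps\to0$ it is
\[
\eps^{-2}\exp\Big(8\gamma+\sqrt{32\gamma\ln(1/\eps)}\Big)
\]
up to absolute constant factors, and it is attained with $O(\log^3(1/\eps))$ layers. The lower bound covers adaptive protocols with arbitrary measurements and post-processing. We also prove that the usual odd noise factors $1,3,5,\dots$ cannot avoid a power-law overhead. The same construction estimates the true fidelity of a pulse program, or of a random ensemble of programs, to any precision. All results are analytical.
\end{abstract}

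\section{Introduction}

Quantum computers are ultimately driven by analog control signals, and programming these pulses directly can shorten a computation. This is attractive for the variational quantum eigensolver (VQE), where a pulse can serve as a trainable element without being calibrated to a named gate~\cite{meitei}. The price is that the user knows neither the unitary of the program nor its noise. Tools that need a classical reference or a learned noise model are then difficult to apply.

Cheng et al.~\cite{cheng} addressed this difficulty with reversed pulses. They used the return probability of a program followed by its reverse as a proxy for fidelity, benchmarked random pulses with this proxy, and extrapolated VQE energies linearly from noise factors $1$ and $3$. The KIK method~\cite{kik} uses a pulse inverse with higher-order extrapolation. Layered KIK~\cite{lkik} reduces its residual bias, and virtual noise scaling~\cite{vns} reduces its sampling cost. In these methods, both the number of layers and the sampling overhead are still powers of $1/\eps$.

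We ask how far reversed pulses can be taken. Our protocol draws each noise factor from the sequence $1+(\pi k/\beta)^2$, $k=0,1,2,\dots$, and realizes it by folding the middle part of every layer. It also draws the number of layers at random. All weights are explicit and depend only on the target error and on upper bounds for the noise. Write $\Lambda=\ln(1/\eps)$ and regard the program and the noise strength as fixed. We prove the following.
\begin{enumerate}
\item Bias: a signed combination of folded schedules reproduces the noiseless channel within $\eps$ in diamond norm. It uses $O(\Lambda^2)$ layers and has sampling overhead $e^{O(\sqrt\Lambda)}$ (Theorem~\ref{thm:upper}). The noise may depend on the pulse and need not commute with it.
\item Fidelity estimator and randomized benchmarking: at the same cost, we estimate the true state or process fidelity within $\eps$ (Corollary~\ref{cor:fid}).
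\item Optimal ZNE: for stochastic noise of strength $\gamma$, $\Theta(\eps^{-2}e^{8\gamma+\sqrt{32\gamma\Lambda}})$ shots are necessary and sufficient (Theorem~\ref{thm:lower} and Corollary~\ref{cor:tight}).
\item Separation: every protocol confined to odd noise factors needs $\Omega(\eps^{-2-c})$ shots for an explicit $c=c(\gamma)>0$ (Theorem~\ref{thm:odd}). This includes the methods of~\cite{cheng,kik,lkik,vns}.
\end{enumerate}

\section{Background}

\subsection{Pulses and their noise}

A pulse program is a Hamiltonian $H(t)$, $0\le t\le T$, on a finite-dimensional system. When the point $t$ of the program is played, the state obeys
\begin{equation}\label{eq:model}
\dot\rho=\mp i[H(t),\rho]+\cL(t)\rho .
\end{equation}
The upper sign applies to forward play and the lower sign to reversed play. The Lindblad generator $\cL(t)$ is the same in both directions. This is the model of~\cite{kik,lkik,santos}. Any term that changes sign with the drive, such as an amplitude miscalibration, belongs to $H$ and hence to the noiseless program.

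Let $\cU(t)$ be the noiseless channel up to time $t$. Put $\cU=\cU(T)$ and $G(t)=\cU(t)^{-1}\cL(t)\,\cU(t)$. Multiplying the noise by $x$ would give the channel
\begin{equation}
\cK(x)=\cU\;\Texp\Big(x\int_0^T G(t)\,dt\Big).
\end{equation}
The device implements $\cK(1)$, and the target is $\cK(0)=\cU$. The Dyson series extends $\cK$ to an entire function of $x$. Norms of maps are diamond norms, and $\cI$ is the identity map.

We consider two classes of noise.
\begin{itemize}
\item \emph{General noise of strength $\lambda$} is any Lindblad noise with $\int_0^T\|\cL(t)\|\,dt\le\lambda$. It can include relaxation, leakage and static crosstalk.
\item \emph{Stochastic noise of strength $\gamma$} has the form $\cL(t)=r(t)(\mathcal J(t)-\cI)$, where $\mathcal J(t)$ is any channel, $r\ge0$ and $\int_0^T r\,dt\le\gamma$. Thus $\gamma$ bounds the expected number of faults. Pauli--Lindblad noise~\cite{berg} is an example.
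\end{itemize}

We assume throughout that the program is cut into $J$ known \emph{segments}, with midpoints $t_j$ and lengths $T_j$. The restriction of $G$ to segment $j$ must extend analytically to the closed disc $|t-t_j|\le T_j$, and we must know a number $\bar\lambda$ with
\begin{equation}\label{eq:reg}
\sum_{j=1}^J T_j\max_{|t-t_j|\le T_j}\|G(t)\|\le\bar\lambda .
\end{equation}
Such segments exist whenever $H$ and $\cL$ are piecewise analytic. The $Gaussian$, $DRAG$, $Square$ and $GaussianSquare$ envelopes all have this property. The number of shots will not depend on $J$ or $\bar\lambda$.

Segments need not shrink as qubits are added. Suppose that $H$ and $\cL$ are sums of analytic terms acting on at most two qubits. Suppose also that, on the disc, the terms of $H$ touching any one qubit have total norm at most $\Omega$. An $m$-fold nested commutator of a noise term with the Hamiltonian generator then multiplies its norm by at most $m!\,(8\Omega)^m$. Time ordering contributes $T_j^m/m!$. Hence for $T_j\le1/(16\Omega)$, $\|G(t)\|$ is at most twice the sum of the norms of the terms of $\cL(t)$.

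\subsection{Fidelity estimation and randomized benchmarking}

The fidelity of a program on a pure input $\psi$ is
\begin{equation}
F=\tr\big[\cU(\psi)\;\cK(1)(\psi)\big].
\end{equation}
Reference~\cite{cheng} approximates $F$ by the probability of successful trials (PST), the probability of recovering $\psi$ after the program and its reverse. Santos et al.~\cite{santos} combine repeated echoes to obtain the incoherent infidelity to first order in the noise. Mirror circuits estimate the process fidelity of gate circuits with low error rates~\cite{proctor}. Standard randomized benchmarking~\cite{magesan} fits a decay curve and uses a group structure that parameterized pulses generally lack.

\subsection{ZNE}

ZNE infers a noiseless expectation value from runs at noise factors $x\ge1$~\cite{li,temme}. At the gate level, non-integer factors are obtained by folding part of a circuit~\cite{giurgica}. Polynomial nodes were optimized in~\cite{krebsbach}. Mohammadipour and Li~\cite{direct} assume access to $\cK(x)$ and prove that $\eps^{-2-c}$ shots suffice with Chebyshev nodes, where $c>0$ depends on the range of factors. Suchsland et al.~\cite{suchsland} design signed filters that cancel noise on Pauli paths below a chosen weight. The general lower bounds of~\cite{takagi,quek} concern growth with circuit size. Our lower bounds concern the dependence on precision when the noise is unknown.

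\section{Motivation}

The PST does not determine the fidelity. Consider an idle qubit in $|0\rangle$ with a PST of $3/4$. If the noise is a static $X$ rotation by $\pi/6$ per pass, then $F=(2+\sqrt3)/4\approx0.93$. If it consists of random bit flips, then $F=(2+\sqrt2)/4\approx0.85$. Linear ZNE also has a systematic error. For bit flips of strength $\gamma$, it estimates $\langle\sigma_z\rangle=1$ as $(3e^{-2\gamma}-e^{-6\gamma})/2=1-6\gamma^2+O(\gamma^3)$.

Raising the extrapolation order meets two obstacles. First, a folded program does not implement $\cK(x)$, because the backward pass meets the noise in the opposite order. With $L$ layers this leaves a bias of order $L^{-2}$~\cite{lkik}, so error $\eps$ calls for about $\eps^{-1/2}$ layers. Second, the weights grow with the order, which produces the power-law overhead described in~\cite{vns}. Table~\ref{tab:compare} summarizes the situation.

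\begin{table}[t]
\centering
\caption{Cost of error $\eps$ for a fixed program and noise strength. Here $c>0$ does not depend on $\eps$.}
\label{tab:compare}
\begin{tabular}{|l|c|c|}
\hline
\textbf{Method}&\textbf{Layers}&\textbf{Shots}\\ \hline
Global folding~\cite{cheng,kik}&\multicolumn{2}{c|}{bias does not tend to zero}\\ \hline
Layered KIK~\cite{lkik,vns}&$\eps^{-1/2}$&$\eps^{-2-c}$\\ \hline
Chebyshev nodes~\cite{direct}&assumes $\cK(x)$&$\eps^{-2-c}$\\ \hline
This work&$\log^2(1/\eps)$&$\eps^{-2-o(1)}$\\ \hline
\end{tabular}
\end{table}

\section{Techniques}

\subsection{Reversed pulses and fractional folds}

A \emph{folded schedule} is a continuous path $w$ in $[0,T]$ from $0$ to $T$, with slope $\pm1$ and finitely many turns. Its duration is $xT$ for some $x\ge1$, which we call its \emph{noise factor}. By~\eqref{eq:model}, the noiseless evolution at clock time $y$ is $\cU(w(y))$. The schedule therefore implements
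\begin{equation}\label{eq:path}
\cU\;\Texp\Big(\int_0^{xT}G(w(y))\,dy\Big).
\end{equation}

For real $x>1$, put $\nu=\lceil(x-1)/2\rceil$ and $d=(x-1)/(2\nu)\le1$. Let $z:[0,x]\to[-\frac12,\frac12]$ be the following unit-speed path. It goes from $-\frac12$ to $\frac d2$, makes $\nu$ round trips to $-\frac d2$ and back, and then continues to $\frac12$. For $x=1$ it has no turns. In all cases
\begin{equation}\label{eq:sym}
z(x-y)=-z(y).
\end{equation}
Cut every segment into $L$ equal layers and traverse each layer along a rescaled copy of $z$. We write $\cK_{x,L}$ for the resulting channel. For odd integers $x$ this is the Layered KIK schedule.

\subsection{Removing the layer error}

We cancel the dependence on $L$ with a multi-product formula~\cite{chin,lkw}. Step-size extrapolation has also been combined with ZNE to remove Trotter error~\cite{direct,zhou}. Here it removes the error of the amplification itself. The following layer counts are a variant of the well-conditioned choice in~\cite{lkw}. For $n\ge1$, set
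\begin{gather*}
L_n=1,\qquad L_i=\Big\lceil\frac{(i+1)L_{i+1}}{i}\Big\rceil\quad(1\le i<n),\\
L_0=2L_1,\qquad b_i=\prod_{\substack{0\le m\le n\\ m\ne i}}\Big(1-\frac{L_m^2}{L_i^2}\Big)^{-1}.
\end{gather*}

\begin{lemma}\label{lem:b}
We have $L_i\le2n^2$ and $\sum_i|b_i|\le3$. Moreover, $\sum_ib_i\,p(1/L_i)=p(0)$ for every even polynomial $p$ of degree at most $2n$.
\end{lemma}

\begin{proof}
The $L_i$ are strictly decreasing, and the last claim is Lagrange interpolation in $1/L^2$. For $1\le i<n$,
\[
(i+1)L_{i+1}\le iL_i\le(i+1)L_{i+1}+i-1 .
\]
The second inequality gives $L_0\le n^2-n+2\le2n^2$. The first shows that $iL_i$ is nonincreasing for $i\ge1$. Hence $L_0/L_i\ge2i$ and $|1-L_m^2/L_i^2|\ge|1-i^2/m^2|$ for $i,m\ge1$. Since
\[
\prod_{\substack{1\le m\le n\\ m\ne i}}\Big|1-\frac{i^2}{m^2}\Big|^{-1}=\frac{2\,(n!)^2}{(n-i)!\,(n+i)!}\le2,
\]
we get $|b_i|\le2/(4i^2-1)$ for $i\ge1$. These bounds sum to at most $1$. Finally, Wallis' product gives $|b_0|\le\prod_{m\ge1}(1-\frac1{4m^2})^{-1}=\pi/2$.
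\end{proof}

\begin{lemma}\label{lem:fold}
For every real $x\ge1$,
\[
\Big\|\sum_{i=0}^nb_i\,\cK_{x,L_i}-\cK(x)\Big\|\le e^{2x\bar\lambda}\,4^{-n}.
\]
\end{lemma}

\begin{proof}
Fix a segment and write $A(s)=T_j\,G(t_j+T_js)$. Introduce a complex parameter $\tau$ and define
\[
S(s,h)=\Texp\Big(\tau h\int_0^xA\big(\tau(s+hz(y))\big)\,dy\Big).
\]
At $\tau=1$ this is the factor in~\eqref{eq:path} from a layer with midpoint $s$ and width $h$. Expand $S=\cI+\sum_{m\ge1}\tau^mS_m$. By the Dyson series, $S_m(s,h)$ is a homogeneous polynomial of degree $m$ that is divisible by $h$. Also, $(S-\cI)/h$ equals $x\tau A(\tau s)$ at $h=0$. By~\eqref{eq:sym}, replacing $h$ with $-h$ negates the generator and reverses its time order. Hence $S(s,-h)=S(s,h)^{-1}$.

We claim that there is a unique formal series $Y=\cI+\sum_{m\ge1}\tau^mY_m(s,h)$ with polynomial coefficients such that
\begin{equation}\label{eq:Y}
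\begin{gathered}
Y(s+\tfrac h2,h)=S(s,h)\,Y(s-\tfrac h2,h),\\ Y(-\tfrac12,h)=\cI,
\end{gathered}
\end{equation}
and that $Y_m$ has total degree at most $m$. Put $Y_0=\cI$ and $\Delta p(s)=[p(s+\frac h2)-p(s-\frac h2)]/h$. At order $m$, the first equation reads
\[
\Delta Y_m=\sum_{i=1}^m\frac{S_i(s,h)}{h}\,Y_{m-i}(s-\tfrac h2,h).
\]
By induction, the right side is a polynomial of degree at most $m-1$. The polynomial $\Delta s^{i+1}$ is homogeneous of degree $i$, with leading term $(i+1)s^i$ in $s$. Eliminating powers of $s$ from the top down therefore gives a solution of degree at most $m$. It is unique up to a polynomial in $h$, which the condition $Y_m(-\frac12,h)=0$ fixes without raising the degree above $m$. This proves the claim.

Since $S(s,-h)=S(s,h)^{-1}$, the series $Y(s,-h)$ also solves~\eqref{eq:Y}. So $Y$ is even in $h$. Iterating~\eqref{eq:Y} shows that $Y(\frac12,\frac1L)$ is the Taylor series of the product of the $L$ layer factors. At $h=0$ the recursion becomes $\partial_sY=x\tau A(\tau s)Y$. Thus $Y(\frac12,0)$ is the Taylor series of
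\begin{equation}\label{eq:lim}
\Texp\Big(x\tau\int_{-1/2}^{1/2}A(\tau s)\,ds\Big).
\end{equation}

Now use the same $\tau$ in all segments. Let $\Phi_L(\tau)$ be the ordered product of all layer factors, and let $\Phi_\infty(\tau)$ be the ordered product of the maps~\eqref{eq:lim}. The coefficient of $\tau^m$ in $\Phi_L$ is an even polynomial in $1/L$ of degree at most $m$. Its value at $0$ is the corresponding coefficient of $\Phi_\infty$. By Lemma~\ref{lem:b}, the function $\sum_ib_i\Phi_{L_i}-\Phi_\infty$ has a zero of order at least $2n+2$ at $\tau=0$.

For $|\tau|\le2$, all arguments of $A$ lie in the closed unit disc. By~\eqref{eq:reg}, $\Phi_L$ and $\Phi_\infty$ are analytic there, with norm at most $e^{2x\bar\lambda}$. The Schwarz lemma bounds $\sum_ib_i\Phi_{L_i}(1)-\Phi_\infty(1)$ in norm by $(3+1)e^{2x\bar\lambda}2^{-2n-2}$. Multiplying by $\cU$ completes the proof.
\end{proof}

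\subsection{Noise factors and weights for ZNE}

Lemma~\ref{lem:fold} makes every real factor $x\ge1$ available. To choose among these factors, define two parameters:
\[
\begin{array}{ll}
\alpha=\kappa=\lambda&\text{for general noise,}\\
\alpha>0\text{ arbitrary},\ \kappa=\gamma+\alpha&\text{for stochastic noise.}
\end{array}
\]
In both cases
\begin{equation}\label{eq:growth}
\|e^{-\alpha x}\cK(x)\|\le e^{\kappa(|x|-\re x)}\qquad(x\in\mathbb C).
\end{equation}
For general noise this follows from $\|\cK(x)\|\le e^{\lambda|x|}$. For stochastic noise, factoring out the scalar part $-r(t)\cI$ gives $\|\cK(x)\|\le e^{\gamma(|x|-\re x)}$, which also implies~\eqref{eq:growth}.

For $\beta>0$ and $k\in\mathbb Z$, let
\begin{equation}\label{eq:nodes}
x_k=1+\Big(\frac{\pi k}{\beta}\Big)^2,\qquad
c_k=(-1)^k\,\frac{\sinh\beta}{\beta}\,\frac{e^{-\alpha x_k}}{x_k}.
\end{equation}
In the variable $u=\sqrt{x-1}$, this is a sampling series with a Gaussian multiplier, evaluated at $u=i$. We bound its error by the usual contour argument for such series~\cite{schmeisser}.

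\begin{lemma}\label{lem:c}
We have $\sum_k|c_k|\le\cosh\beta$. If $\beta\ge8\kappa$, then
\[
\Big\|\sum_{k\in\mathbb Z}c_k\,\cK(x_k)-\cU\Big\|\le e^{\beta-\beta^2/(8\kappa)}.
\]
\end{lemma}

\begin{proof}
The first claim follows from $\sum_k1/x_k=\beta\coth\beta$. For the second, let $\phi(u)=e^{-\alpha(1+u^2)}\cK(1+u^2)$. Since
\[
|1+u^2|-\re(1+u^2)\le|u|^2-\re u^2=2(\im u)^2,
\]
inequality~\eqref{eq:growth} gives $\|\phi(u)\|\le e^{2\kappa(\im u)^2}$. The function
\[
\frac{\sinh\beta\;\phi(u)}{(1+u^2)\sin\beta u}
\]
has residue $c_k\cK(x_k)$ at $u=\pi k/\beta$ and residue $-\cU/2$ at each of $u=\pm i$. It has no other poles.

Integrate it around the rectangle $|\re u|\le(m+\frac12)\pi/\beta$, $|\im u|\le v$, where $v=\beta/(4\kappa)\ge2$. On the vertical sides $|\sin\beta u|\ge1$, so their contribution vanishes as the integer $m$ tends to infinity. On the horizontal sides, $|\sin\beta u|\ge\sinh\beta v$ and $|1+u^2|\ge(\re u)^2+(v-1)^2$. The sum of all residues thus has norm at most
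\[
\frac{1}{v-1}\,\frac{\sinh\beta}{\sinh\beta v}\,e^{2\kappa v^2}\le e^{\beta-\beta v+2\kappa v^2}=e^{\beta-\beta^2/(8\kappa)}.\qedhere
\]
\end{proof}

\subsection{The pulse-level estimator}\label{sec:est}

Given $0<\eps<1$, set $\Lambda_+=\ln(6/\eps)$ and
\begin{equation}\label{eq:par}
\begin{gathered}
\beta=4\kappa+\sqrt{16\kappa^2+8\kappa\Lambda_+},\qquad X=\frac{\beta+\Lambda_+}{\alpha},\\
n=\Big\lceil\frac{2X\bar\lambda+\beta+\Lambda_+}{\ln4}\Big\rceil .
\end{gathered}
\end{equation}
The mitigated map and its total weight are
\[
\cM=\sum_{k:\,x_k\le X}\sum_{i=0}^nc_kb_i\,\cK_{x_k,L_i},\quad
\Gamma=\sum_{k:\,x_k\le X}\sum_{i=0}^n|c_kb_i| .
\]
We sample $\cM$ as a quasiprobability mixture~\cite{temme}. In each shot, draw $(k,i)$ with probability $|c_kb_i|/\Gamma$ and run $\cK_{x_k,L_i}$. Measure the observable and multiply the outcome by $\Gamma\operatorname{sgn}(c_kb_i)$. The estimate is the average over all shots.

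\section{Results}

\subsection{Setup}

A \emph{folding protocol} is told the noise strength, the segments and $\bar\lambda$. It is not told $H$ or $\cL$. In each shot it runs a folded schedule on the input state $\rho$ and applies any measurement to the output. Its choices may depend on all earlier outcomes, and its post-processing is arbitrary.

The noise may drift between shots within its class, provided that it does not depend on the schedule drawn for the current shot. Tolerance of drift is a central aim of~\cite{kik,lkik,vns}.

Let $N^*(\gamma,\eps)$ be the least number of shots with which a folding protocol estimates $\tr[O\,\cU(\rho)]$ within $\eps$ with probability at least $2/3$. The guarantee must hold for all programs, all inputs, all observables with $\|O\|\le1$, and all stochastic noise of strength $\gamma$.

\subsection{Reversed pulses and the fidelity estimator}

\begin{theorem}\label{thm:upper}
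For general or stochastic noise, the parameters~\eqref{eq:par} give
\[
\|\cM-\cU\|\le\eps/2,\qquad\Gamma\le3\cosh\beta .
\]
For $\|O\|\le1$, the estimator of Section~\ref{sec:est} is within $\eps$ of $\tr[O\,\cU(\rho)]$ with probability at least $1-p$ after
\begin{equation}\label{eq:N}
N=\big\lceil72\,\eps^{-2}\cosh^2\!\beta\,\ln(2/p)\big\rceil
\end{equation}
shots. Every schedule has at most $2n^2$ layers per segment and duration at most $XT$. The mean duration is at most $2e^\alpha(1+\sqrt{\pi/\alpha})\,T$.
\end{theorem}

\begin{proof}
We have $\beta\ge8\kappa$ and $\beta^2/(8\kappa)-\beta=\Lambda_+$, so the error in Lemma~\ref{lem:c} is at most $\eps/6$. Dropping the terms with $x_k>X$ costs at most $e^{-\alpha X}\cosh\beta\le\eps/6$, because each $\cK(x_k)$ is a channel. Applying Lemma~\ref{lem:fold} to the remaining terms costs at most $e^{2X\bar\lambda}4^{-n}\cosh\beta\le\eps/6$. The bounds on $\Gamma$ and on the layers follow from Lemmas~\ref{lem:b} and~\ref{lem:c}.

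Each shot returns a number in $[-\Gamma,\Gamma]$. Conditioned on the past and on the current noise, its mean is within $\eps/2$ of the target. The Azuma--Hoeffding inequality bounds the failure probability by $2e^{-N\eps^2/(8\Gamma^2)}\le p$.

The mean noise factor is $\sum_ke^{-\alpha x_k}\big/\sum_k(e^{-\alpha x_k}/x_k)$, with both sums taken over $x_k\le X$. Comparison with a Gaussian integral bounds the numerator by $e^{-\alpha}(1+\beta/\sqrt{\pi\alpha})$. At least $\max\{1,\beta/\pi\}$ indices satisfy $x_k\le2\le X$, and each adds at least $e^{-2\alpha}/2$ to the denominator. This gives the last claim.
\end{proof}

For general noise, $2\beta\le16\lambda+\sqrt{32\lambda\Lambda_+}$. At fixed $\lambda$ and $\bar\lambda$, the protocol therefore uses $O(\Lambda^2)$ layers per segment and $\eps^{-2}e^{O(\sqrt\Lambda)}$ shots. The mean duration of a shot stays bounded as $\eps\to0$.

Fixed channels, such as mid-circuit measurements, may be inserted between segments and left unfolded, as in~\cite{lkik}. They have norm one and do not depend on $x$, $\tau$ or $L$. The proofs are unchanged, and these channels become part of the target.

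To estimate fidelity, we mitigate the reverse pass and leave the forward pass alone.

\begin{corollary}\label{cor:fid}
Suppose that the noise is the same in every shot. Prepare $\psi$ and run the program once. Then apply the estimator of Section~\ref{sec:est} to the reversed program, with $O=\psi$. With the number of shots in~\eqref{eq:N}, the result is within $\eps$ of $F$ with probability at least $1-p$.
\end{corollary}

\begin{proof}
The reversed program has noiseless channel $\cU^{-1}$ and interaction-picture noise $\cU\,G(T-t)\,\cU^{-1}$. It satisfies our assumptions with the same constants. Apply Theorem~\ref{thm:upper} with input $\cK(1)(\psi)$, and note that $\tr[\psi\;\cU^{-1}\cK(1)(\psi)]=F$.
\end{proof}

On $Q$ qubits, the process fidelity is $8^{-Q}\sum_P\tr[P\,\cU^{-1}\cK(1)(P)]$, where $P$ ranges over the Pauli strings. Following~\cite{flammia}, draw $P$ uniformly and prepare a uniformly random member of a product eigenbasis of $P$. Run the same circuits, measure $P$, and multiply by the eigenvalue of the input. The same argument shows that~\eqref{eq:N} shots suffice.

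\subsection{Randomized benchmarking for parameterized pulses}

Consider any ensemble of pulse sequences with common bounds on the noise strength and on $\bar\lambda$. An example is a fixed number of $DRAG$ pulses with random amplitudes. Draw a fresh sequence in every shot of Corollary~\ref{cor:fid}. The bias is at most $\eps/2$ for each sequence, and the output still lies in $[-\Gamma,\Gamma]$. Hence~\eqref{eq:N} shots give the mean fidelity of the ensemble within $\eps$. Pulse shapes can thus be compared by their true fidelities, with no assumption about the form of the decay curve.

\subsection{Pulse-level VQE and optimal ZNE}

For a VQE Hamiltonian $\sum_Po_PP$, we measure in each shot one signed Pauli string drawn with probability proportional to $|o_P|$. Theorem~\ref{thm:upper} then gives the noiseless energy within $\eps\sum_P|o_P|$.

We now show that the shot count in Theorem~\ref{thm:upper} is optimal. We combine Le Cam's two-point method with complex analysis, an approach developed for population recovery and related problems in~\cite{psw,pw}. Let $P_x(m)=e^{-\gamma x}(\gamma x)^m/m!$.

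\begin{lemma}\label{lem:two}
Let $\eps\le1/2$, and let $(a_m)_{m\ge0}$ be real numbers with $a_0=2\eps$ and $\sum_{m\ge1}|a_m|\le\frac12$. Put $f(x)=\sum_ma_mP_x(m)$. Suppose that a folding protocol meets the guarantee defining $N^*(\gamma,\eps)$ with $N$ shots, and that $|f(x)|\le\delta$ for every noise factor it can use. Then $N\ge1/(9\delta^2)$.
\end{lemma}

\begin{proof}
Take one qubit with $\rho=|0\rangle\langle0|$ and $O=\sigma_x$. Let $\cR_\varphi$ be the rotation by $\varphi$ about the $Y$ axis, and let $\theta=\arcsin2\eps$. Consider the two instances
\[
H=\pm\frac{\theta}{2T}\,\sigma_y,\qquad\cL=\frac\gamma T\,(\cR_{\pm\varphi}-\cI).
\]
They satisfy~\eqref{eq:reg} with $J=1$ and $\bar\lambda=2\gamma$, and their noiseless values are $\pm2\eps$. In each shot the angle $\varphi\in[0,2\pi)$ is drawn afresh from the density
\[
\frac1{2\pi}\Big(1+2\sum_{m\ge1}a_m\sin(m\varphi+\theta)\Big).
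\]
This density is nonnegative, and $\mathbb E\,e^{im\varphi}=ia_me^{-i\theta}$ for $m\ge1$.

All the rotations commute. A schedule with noise factor $x$ therefore rotates by $\pm(\theta+m\varphi)$, where $m$ has distribution $P_x$. Averaging over $m$ and $\varphi$ gives $\langle\sigma_y\rangle=0$ and
\[
\langle\sigma_z\rangle=e^{-\gamma x}\cos\theta,\qquad\langle\sigma_x\rangle=\pm f(x).
\]
In particular we may assume $\delta\le1$. The two output states $\rho_\pm$ have fidelity
\[
\tr(\rho_+\rho_-)+2\sqrt{\det\rho_+\det\rho_-}=1-f(x)^2\ge1-\delta^2 .
\]

Conditioned on any history, the two distributions of the next outcome thus have Bhattacharyya coefficient at least $\sqrt{1-\delta^2}$. By induction, the coefficient of the full records is at least $(1-\delta^2)^{N/2}$. Their total variation distance is at most $\sqrt{1-(1-\delta^2)^N}\le\delta\sqrt N$. The sign of the estimate identifies the instance with probability at least $2/3$, so this distance is at least $1/3$.
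\end{proof}

\begin{theorem}\label{thm:lower}
Let $\Lambda_-=\Lambda-2\ln(8+32\gamma+16\Lambda)$. If $\Lambda_-\ge0$, then
\[
N^*(\gamma,\eps)\ge\frac{1}{144\,\eps^2}\exp\Big(8\gamma+\sqrt{32\gamma\Lambda_-}\Big).
\]
\end{theorem}

\begin{proof}
In this proof, set $\beta=4\gamma+\sqrt{8\gamma\Lambda_-}$, $B=\beta^2/(8\gamma)$ and $q=B/(B+1)$. Then
\begin{equation}\label{eq:B}
B-\beta+2\gamma=\Lambda_-,\qquad B\le4\gamma+2\Lambda .
\end{equation}
Consider the entire function
\[
g(y)=e^{qy}\cos\big(\beta\sqrt{y/\gamma-1}\big)=\sum_{m\ge0}g_m\frac{y^m}{m!}.
\]
Its coefficients are real, and $g_0=\cosh\beta$. For $x\ge1$ we have $|\sum_mg_mP_x(m)|=|e^{-\gamma x}g(\gamma x)|\le1$.

To bound the coefficients, take $y\in\mathbb C$ and let $v=|\im\sqrt{y/\gamma-1}|$. Then
\[
2\gamma v^2=|y-\gamma|-\re(y-\gamma)\le|y|-\re y+2\gamma .
\]
The arithmetic--geometric mean inequality gives $\beta v\le2q\gamma v^2+B/q$, and $B/q=B+1$. Therefore
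\[
|g(y)|\le e^{q\re y+\beta v}\le e^{q|y|+2\gamma+B+1}.
\]
For $m\ge1$, apply Cauchy's estimate on $|y|=m/q$ and use $m!\le em(m/e)^m$. This yields $|g_m|\le mq^me^{2\gamma+B+2}$, so
\[
\sum_{m\ge1}|g_m|\le(B+1)^2e^{2\gamma+B+2}.
\]

Let $\delta=2\eps/\cosh\beta\le4\eps e^{-\beta}$ and $a_m=\delta g_m$. Then $a_0=2\eps$, and by~\eqref{eq:B},
\[
\sum_{m\ge1}|a_m|\le4e^2\eps\,(B+1)^2e^{\Lambda_-}\le\frac{4e^2}{64}<\frac12 .
\]
The hypothesis $\Lambda_-\ge0$ implies $\eps\le1/64$. Lemma~\ref{lem:two} now gives $N^*\ge e^{2\beta}/(144\eps^2)$.
\end{proof}

\begin{corollary}\label{cor:tight}
There are absolute constants $C_1,C_2>0$ such that, for every $\gamma>0$ and all $\eps$ below a threshold depending on $\gamma$,
\[
C_1\le\frac{N^*(\gamma,\eps)}{\eps^{-2}\exp\big(8\gamma+\sqrt{32\gamma\ln(1/\eps)}\big)}\le C_2 .
\]
At fixed $\gamma$ and $\bar\lambda$, the upper bound is attained with $O(\Lambda^3)$ layers per segment.
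\end{corollary}

\begin{proof}
Take $\alpha=\sqrt{\gamma/\Lambda}$ and $p=1/3$ in Theorem~\ref{thm:upper}. As $\eps\to0$,
\[
\beta=4\gamma+\sqrt{8\gamma\Lambda}+\sqrt2+o(1),
\]
and both $X$ and $n$ are $O(\Lambda^{3/2})$. The lower bound follows from Theorem~\ref{thm:lower}, because $\sqrt{\Lambda_-}=\sqrt\Lambda-o(1)$.
\end{proof}

In the instances of Lemma~\ref{lem:two}, folding implements $\cK(x)$ exactly. Even perfect noise amplification would therefore save at most a constant factor over our folded schedules. By comparison, probabilistic error cancellation of a known Pauli--Lindblad model has overhead $e^{4\gamma}$~\cite{berg}.

The lower bound uses drift, but drift is not essential. Add a maximally mixed spectator register of dimension $D$. Let its basis state $j$ control the rotation angle $\pm\varphi_j$, where $\varphi_1,\dots,\varphi_D$ are drawn independently once and then held fixed. Even if $j$ is revealed in each shot, the experiment can be coupled to that of Lemma~\ref{lem:two} until some $j$ repeats. A repeat has probability at most $N^2/(2D)$. Letting $D\to\infty$ shows that the lemma also holds for drift-free noise, for any shot bound that is independent of the dimension.

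\subsection{Odd noise factors}

Fractional folds are necessary for this improvement. Better post-processing of the usual folded circuits cannot achieve it.

\begin{theorem}\label{thm:odd}
Let $\eps<1/8$ and $\vartheta=\min\{1,\log_{25}(1+4\gamma^2/\pi^2)\}$. A folding protocol that uses only odd integer noise factors and meets the guarantee defining $N^*(\gamma,\eps)$ needs
\[
N\ge\frac{\big((8\eps)^{-\vartheta}-1\big)^2}{36\,\eps^2}
\]
shots.
\end{theorem}

\begin{proof}
Put $W=(8\eps)^{-\vartheta}-1>0$. Work in the Banach space of real sequences tending to zero, with the supremum norm. Let $\mathcal C$ be the open convex set of sequences $\sum_xw_xP_x+\eta$. Here the sum is over finitely many positive odd $x$, $\sum_x|w_x|\le W$, and $\|\eta\|_\infty<4\eps$. We claim that $P_0=(1,0,0,\dots)$ is not in $\mathcal C$.

Suppose that it is, and define $E(\zeta)=1-\sum_xw_xe^{-x\zeta}$. Taking generating functions gives $E(\gamma(1-\xi))=\sum_m\eta_m\xi^m$, which has modulus at most $8\eps$ for $|\xi|\le\frac12$. Also, $|E|\le1+W$ on the right half-plane.

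Map that half-plane to the unit disc by $\omega=(\gamma-\zeta)/(\gamma+\zeta)$. Then $\xi=2\omega/(1+\omega)$, so $|E|\le8\eps$ for $|\omega|\le\frac15$. By Hadamard's three-circles theorem and the maximum principle,
\[
|E|\le(8\eps)^\vartheta(1+W)^{1-\vartheta}\le1\qquad\text{for }|\omega|\le5^{-\vartheta}.
\]
The point $\zeta=\gamma+i\pi$ has $|\omega|=(1+4\gamma^2/\pi^2)^{-1/2}\le5^{-\vartheta}$. Because all the factors are odd, however, $E(\gamma+i\pi)=2-E(\gamma)$. This has modulus at least $2-8\eps>1$, a contradiction that proves the claim.

The Hahn--Banach theorem now gives a nonzero summable sequence $a$ separating $P_0$ from $\mathcal C$. With $f(x)=\sum_ma_mP_x(m)$, this means
\[
W\sup_{x\text{ odd}}|f(x)|+4\eps\sum_m|a_m|\le a_0 .
\]
Rescale so that $a_0=2\eps$. Lemma~\ref{lem:two} then applies with $\delta=2\eps/W$.
\end{proof}

The theorem extends to two variants in the literature. Adaptive KIK~\cite{kik} also measures the return probability of an echo. Conjugation by $\sigma_z$ exchanges our two instances and fixes $|0\rangle$, so such data have the same distribution in both. Blockwise mitigation~\cite{vns} uses different odd factors in different blocks. For this variant, place the whole instance in one block.

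\subsection{Limitations}

We report no experiments or simulations. Our comparisons are asymptotic in $\eps$, and the constants are not optimized. For weak noise $\vartheta$ is small, so existing low-order methods may be cheaper at moderate precision.

The optimality result concerns worst-case stochastic noise and folding protocols. Narrower noise classes, or additional experiments that characterize the device, may allow fewer shots. For general noise, Theorem~\ref{thm:lower} applies with $\gamma=\lambda/2$. This leaves a factor $\sqrt2$ between the leading terms in the exponents of our two overhead bounds.

Errors in state preparation and readout must be handled separately. Like Layered KIK with layers shorter than a pulse, our protocol assumes that~\eqref{eq:model} remains valid when a pulse is reversed partway through. A schedule has at most $R=2n^2J(X+1)$ turns. If each turn adds an unmodeled error of diamond norm at most $\chi$, the bias grows by at most $\Gamma R\chi$.

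\section{Conclusion}

We have shown that reversed pulses can amplify unknown Lindblad noise by any real factor $x\ge1$, with constant sampling overhead and a number of layers polylogarithmic in $1/\eps$. Together with the weights~\eqref{eq:nodes}, this gives fidelity estimation, randomized benchmarking and ZNE for pulse programs to any precision. For stochastic noise and small $\eps$, the ZNE protocol uses $\Theta(\eps^{-2}e^{8\gamma+\sqrt{32\gamma\ln(1/\eps)}})$ shots. No folding protocol can improve on this by more than a constant factor, and protocols with odd noise factors are worse by a power of $1/\eps$.

\end{document}
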